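\documentclass{article}
\title{Global Product Structure by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\tM}{\tilde M}
\newcommand{\Es}{E^s}
\newcommand{\Ec}{E^c}
\newcommand{\Eu}{E^u}
\newcommand{\Ecs}{E^{cs}}
\newcommand{\Ecu}{E^{cu}}
\newcommand{\Ws}{W^s}
\newcommand{\Wc}{W^c}
\newcommand{\Wu}{W^u}
\newcommand{\Wcs}{W^{cs}}
\newcommand{\Wcu}{W^{cu}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newtheorem*{defn}{\bf Definition}

\begin{document}

\maketitle

\begin{abstract}
    Hammerlindl proved that a partially hyperbolic diffeomorphism has Global
    Product Structure when its three invariant foliations are quasi-isometric
    on the universal cover. We give a short proof, in which the intersections
    of leaves are found by a minimal counterexample argument.
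\end{abstract}

\section{Introduction}

Transverse foliations of complementary dimensions always form a product on a
small scale. For the invariant foliations of a dynamical system, extending
this product over the whole universal cover is often the first step toward a
classification. This note concerns a geometric condition under which the
extension is possible.

Let $M$ be a closed connected Riemannian manifold and let $d$ be the distance
on its universal cover $\tM$. Call a foliation $W$ of $\tM$
\emph{quasi-isometric} if, for some $Q>1$, its leafwise distance satisfies
$d_W(x,y) \le Q\,(d(x,y)+1)$ whenever $y \in W(x)$. Call a $C^1$
diffeomorphism $f$ of $M$ \emph{partially hyperbolic} if $Tf$ preserves a
continuous splitting $TM = \Es \oplus \Ec \oplus \Eu$ and
\[
    \|Tf^N v^s\| < \lambda < \hat\gamma < \|Tf^N v^c\|
    < \gamma < \mu < \|Tf^N v^u\|
\]
for all unit vectors $v^s,v^c,v^u$ in the respective bundles. Here $N \ge 1$
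and $\lambda < \hat\gamma < 1 < \gamma < \mu$ do not depend on the base point.
We allow $\Es$ or $\Eu$ to be zero.

The bundles $\Es$ and $\Eu$ always integrate to foliations $\Ws$ and $\Wu$.
When these have quasi-isometric lifts, a theorem of M.~Brin \cite{Brin}
supplies foliations $\Wc$, $\Wcs$, and $\Wcu$ tangent to $\Ec$,
$\Ecs = \Ec \oplus \Es$, and $\Ecu = \Ec \oplus \Eu$. His hypothesis was
verified on the 3-torus by Brin, D.~Burago, and S.~Ivanov \cite{BBI}.
A.~Hammerlindl then showed that, on any manifold, adding quasi-isometry of the
center foliation determines how the leaves meet.

\begin{thm}[Hammerlindl {\cite[Theorem 1.1]{Ham}}] \label{main}
    Let $f:M \to M$ be partially hyperbolic, and assume that $\Ws$, $\Wc$, and
    $\Wu$ lift to quasi-isometric foliations of $\tM$. Then so do $\Wcs$ and
    $\Wcu$. Moreover, $f$ has \emph{Global Product Structure}: each of the
    following subsets of $\tM$ is a single point.
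    \begin{enumerate}
        \item $\Wu(x) \cap \Wcs(y)$, for any $x,y \in \tM$;
        \item $\Ws(x) \cap \Wcu(y)$, for any $x,y \in \tM$;
        \item $\Wc(x) \cap \Ws(y)$, for $x$ and $y$ on one leaf of $\Wcs$;
        \item $\Wc(x) \cap \Wu(y)$, for $x$ and $y$ on one leaf of $\Wcu$.
    \end{enumerate}
\end{thm}

The main difficulty is to show that these sets are non-empty. The proof in
\cite{Ham} starts from an estimate on how far away an intersection can be,
if it exists. It then thickens a leaf by unstable discs of radius $T$, locates
the boundary of the resulting set using continuity of the foliation along those
discs, and shows that the leaf is properly embedded. The estimate, applied at a
nearest point of the leaf, shows that the boundary recedes as $T \to \infty$.
This argument is transferred to an auxiliary manifold of leaves, and an
induction using leafwise integrability theorems finishes the proof.

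We keep only the estimate. It appears below as Lemma \ref{bound}, a version of
\cite[Lemma 3.5]{Ham} proved by the same comparison of growth rates, which goes
back to \cite{Brin}. The topological argument is replaced by a descent. If some
unstable leaf misses some center-stable leaf, take two such leaves at nearly
the least possible distance $r$. A neighbouring unstable leaf is closer than
$r$ to the center-stable leaf, and so meets it. Backward iteration contracts
this neighbour, and drags the two disjoint leaves to a distance less than $r$,
which is absurd.

Shrinking a long leafwise path by iteration, while a small transverse
displacement stays under control, is an old device; Brin used it for Anosov
diffeomorphisms with pinched spectrum \cite{Brin-nw} (see also
\cite[Section 2]{Ham-poly}). Its use on a nearly closest pair of disjoint
leaves is, as far as we know, new. It requires no holonomy, no proper
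embedding of leaves, and no integrability theorem inside a leaf.

Section \ref{splittings} carries out the argument for a pair of foliations and
deduces Theorem \ref{main}. The same statement for pairs contains the Anosov
case treated in \cite{Ham}. The proof also retains the linear bound on the
distance to the intersection point, which is the form of the result used in
\cite{Ham-poly} to classify Anosov diffeomorphisms with quasi-isometric
foliations.

\section{Splittings} \label{splittings}

All foliations in this section are lifts to $\tM$ of foliations of $M$, with
$C^1$ leaves tangent to a continuous subbundle. The foliation by points and the
foliation whose only leaf is $\tM$ are both permitted. A subbundle is
\emph{uniquely integrable} if it is tangent to a foliation and no $C^1$ curve
tangent to the subbundle passes from one leaf to another.

We quote one result, the one that provides the foliations named in Theorem
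\ref{main}.

\begin{thm}[Brin--Pesin \cite{BP}, Hirsch--Pugh--Shub \cite{HPS};
    Brin \cite{Brin}] \label{integrable}
    For a partially hyperbolic diffeomorphism, $\Es$ and $\Eu$ are uniquely
    integrable. When $\Ws$ and $\Wu$ are quasi-isometric on $\tM$, the bundles
    $\Ec$, $\Ecs$, and $\Ecu$ are uniquely integrable as well.
\end{thm}

Let $g:\tM \to \tM$ be a lift of a $C^1$ diffeomorphism of $M$, and let
$L \ge 1$ be an upper bound for $\|Tg\|$ and $\|Tg^{-1}\|$.

\begin{defn}
    A \emph{$g$-splitting} of a $g$-invariant foliation $W$ is a pair $(F,G)$
    of $g$-invariant subfoliations of $W$ such that $TW = TF \oplus TG$ and,
    for some constants $1 \le \alpha < \beta$,
    \[
        \|Tg\,v\| \le \alpha \|v\| \quad (v \in TF),
        \qquad
        \|Tg\,v\| \ge \beta \|v\| \quad (v \in TG).
    \]
\end{defn}

Thus, for $n \ge 0$, the map $g^n$ multiplies $d_F$ by at most $\alpha^n$ and
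$d_G$ by at least $\beta^n$, while $g^{\pm n}$ multiplies $d$ and $d_W$ by at
most $L^n$. Also, $d \le d_W \le d_F$ on leaves of $F$, and $d \le d_W \le d_G$
on leaves of $G$.

\begin{remark}
    Transversality gives the usual local product structure: there is
    $\delta>0$ such that
    \begin{equation} \label{local}
        y \in W(x) \ \text{ and } \ d_W(x,y) < \delta
        \quad \Longrightarrow \quad
        F(x) \cap G(y) \ne \varnothing.
    \end{equation}
    To recall why, chart $W(x)$ near $x$ by $\exp_x^{-1}$ followed by
    orthogonal projection to $T_xW$. Let $B_F$ and $B_G$ be the closed
    $\rho$-balls in $T_xF$ and $T_xG$. By compactness of $M$ and continuity of
    the bundles, we can choose $\rho$ and then $\delta$, independently of $x$,
    so that in this chart $F(x)$ and $G(y)$ contain the graphs of
    $\frac12$-Lipschitz maps $\phi:B_F \to B_G$ and $\psi:B_G \to B_F$. The
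    fixed point of the contraction $\psi \circ \phi$ gives a point on both
    graphs.
\end{remark}

\begin{lemma} \label{bound}
    Let $(F,G)$ be a $g$-splitting in which $F$ and $G$ are quasi-isometric.
    There is $C>1$ such that, whenever $z \in F(x) \cap G(y)$,
    \[
        d_F(x,z) + d_G(z,y) \le C\,(d(x,y)+1).
    \]
\end{lemma}
\begin{proof}
    Put $a = d_F(x,z)$, $b = d_G(z,y)$, and $D = d(x,y)+1$, and let $Q$ serve
    for both foliations. Use quasi-isometry of $F$ in the triangle $x,y,z$,
    and quasi-isometry of $G$ in its image under $g^n$. The triangle
    inequality gives
    \[
        a \le Q\,(b + D)
        \qquad \text{and} \qquad
        \beta^n b \le Q\,(\alpha^n a + L^n D).
    \]
    Substituting the first inequality into the second,
    \[
        (\beta^n - Q^2 \alpha^n)\, b \le (Q^2 \alpha^n + Q L^n)\, D.
    \]
    Fix $n$ with $\beta^n > Q^2 \alpha^n$. Then $b$, and hence $a$, is at most
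    a constant multiple of $D$.
\end{proof}

\begin{thm} \label{pair}
    Let $(F,G)$ be a $g$-splitting of $W$ in which $F$ and $G$ are
    quasi-isometric. Then $F(x) \cap G(y)$ is a single point whenever
    $y \in W(x)$, and $W$ is quasi-isometric.
\end{thm}
\begin{proof}
    {\bf Existence.}
    Call a pair $(x,y)$ \emph{bad} if $y \in W(x)$ and
    $F(x) \cap G(y) = \varnothing$. Suppose there are bad pairs, and put
    \[
        r = \inf \{\, d_W(x,y) : (x,y) \text{ is bad} \,\}.
    \]
    By \eqref{local}, $r>0$. Choose $n \ge 1$ with $\beta^{-n} C (r+1) < r/2$,
    and set $\epsilon = L^{-n} r/2$.

    Take a bad pair $(x,y)$ joined by a path in $W(x)$ of length less than
    $r + \epsilon$. This length is at least $r>\epsilon$, so we may stop
    $\epsilon$ short of the end of the path, at a point $y'$ with
    \[
        d_W(x,y') < r
        \qquad \text{and} \qquad
        d_W(y',y) \le \epsilon.
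    \]
    The pair $(x,y')$ is too close to be bad. Hence there is a point
    $z \in F(x) \cap G(y')$, and $d_G(z,y') \le C(r+1)$ by Lemma \ref{bound}.
    Since $F(z) = F(x)$, the pair $(z,y)$ is bad, and by invariance so is
    $(g^{-n}z, g^{-n}y)$. But
    \begin{align*}
        d_W(g^{-n}z, g^{-n}y)
        &\le d_G(g^{-n}z, g^{-n}y') + d_W(g^{-n}y', g^{-n}y) \\
        &\le \beta^{-n} C (r+1) + L^n \epsilon \ < \ r,
    \end{align*}
    contrary to the definition of $r$.

    \smallskip\noindent{\bf Uniqueness.}
    Let $p$ and $q$ share both an $F$-leaf and a $G$-leaf. Lemma \ref{bound},
    with $x = y = g^n p$ and $z = g^n q$, gives $\beta^n d_G(p,q) \le C$ for
    every $n \ge 0$. As $\beta>1$, we have $p=q$.

    \smallskip\noindent{\bf Quasi-isometry.}
    Given $y \in W(x)$, take $z \in F(x) \cap G(y)$. By Lemma \ref{bound},
    \[
        d_W(x,y) \le d_F(x,z) + d_G(z,y) \le C\,(d(x,y)+1). \qedhere
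    \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
    By Theorem \ref{integrable}, all five bundles are uniquely integrable.
    Their foliations are therefore invariant, and one subfoliates another
    whenever the corresponding bundles are nested.

    Let $g$ be a lift of $f^{Nk}$. By compactness there is $K \ge 1$ such that
    the components of every vector satisfy
    $\|v^s\| + \|v^c\| + \|v^u\| \le K \|v\|$. Consequently $Tg$ stretches
    $\Ecs$ by at most $K\gamma^k$ and $\Eu$ by at least $\mu^k$, while
    $Tg^{-1}$ stretches $\Ecu$ by at most $K\hat\gamma^{-k}$ and $\Es$ by at
    least $\lambda^{-k}$. Fix $k$ so large that $K\gamma^k < \mu^k$ and
    $K\hat\gamma^{-k} < \lambda^{-k}$.

    Then $(\Wc,\Ws)$ is a $g^{-1}$-splitting of $\Wcs$, and $(\Wc,\Wu)$ is a
    $g$-splitting of $\Wcu$. Theorem \ref{pair} gives items 3 and 4, and shows
    that $\Wcs$ and $\Wcu$ are quasi-isometric. It therefore applies also to
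    the $g$-splitting $(\Wcs,\Wu)$ and the $g^{-1}$-splitting $(\Wcu,\Ws)$ of
    the foliation whose only leaf is $\tM$. This gives items 1 and 2.
\end{proof}

\begin{remark}
    Section 3 of \cite{Ham} works with quasi-isometry in the form
    $d_W \le Q\,d$. If the hypotheses hold in that form, then so do the
    conclusions: take $D = d(x,y)$ in the proof of Lemma \ref{bound}.
\end{remark}

\begin{remark}
    If $f$ is Anosov and $g$ lifts a high iterate of $f$, then $(\Ws,\Wu)$ is
    a $g$-splitting of $\tM$ with $\alpha=1$ and $\beta=2$. When both
    foliations are quasi-isometric, one application of Theorem \ref{pair}
    gives Global Product Structure.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Brin-nw}
M.~Brin.
\newblock Nonwandering points of Anosov diffeomorphisms.
\newblock {\em Ast\'erisque}, 49:11--18, 1977.

\bibitem{Brin}
M.~Brin.
\newblock On dynamical coherence.
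\newblock {\em Ergodic Theory Dynam. Systems}, 23:395--401, 2003.

\bibitem{BBI}
M.~Brin, D.~Burago, and S.~Ivanov.
\newblock Dynamical coherence of partially hyperbolic diffeomorphisms of the
3-torus.
\newblock {\em J. Mod. Dyn.}, 3:1--11, 2009.

\bibitem{BP}
M.~Brin and Ya.~Pesin.
\newblock Partially hyperbolic dynamical systems.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 38:170--212, 1974.

\bibitem{Ham}
A.~Hammerlindl.
\newblock Dynamics of quasi-isometric foliations.
\newblock {\em Nonlinearity}, 25:1585--1599, 2012.
\newblock Numbering as in arXiv:1110.5662.

\bibitem{Ham-poly}
A.~Hammerlindl.
\newblock Polynomial global product structure.
\newblock {\em Proc. Amer. Math. Soc.}, 142:4297--4303, 2014.
\newblock arXiv:1203.5319.

\bibitem{HPS}
M.~Hirsch, C.~Pugh, and M.~Shub.
\newblock {\em Invariant Manifolds}.
\newblock Lecture Notes in Mathematics 583. Springer, 1977.

\end{thebibliography}

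\end{document}
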